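\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{cite}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CT}{{\rm CT}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}

\begin{document}

\title{\Large\bf Classification of three generation models on magnetized
permutation orbifolds with general fluxes and phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify three generation zero-modes on all sixteen orbifolds of $T^2\times T^2$
generated by the permutation of the tori and by twists.
General constant Abelian fluxes and Scherk-Schwarz phases are allowed.
For positive flux there are 1015 isolated solutions and seven continuous families.
We then determine which pairs of them have non-vanishing Yukawa couplings.
The result is complete on thirteen orbifolds, including all those with a free modulus $\tau$,
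and on the other three it covers all models with definite fluxes.
Oblique fluxes lead to models with mixed chiralities, whose couplings can come from the
tree-level superpotential of ten-dimensional super Yang-Mills theory.
As an example we give a supersymmetric model with three generations, one Higgs mode
and a Yukawa matrix of rank three.
\end{abstract}

\section{Introduction}
\label{Intro}

The Standard Model does not explain why quarks and leptons come in three generations,
nor why their masses are hierarchical.
In theories with extra dimensions, such as superstring theory, both questions concern
zero-modes on the compact space.
Tori with magnetic fluxes are a useful setting for them, since the spectrum is chiral and the
overlap integrals which give the Yukawa couplings can be computed \cite{Cremades:2004wa}.

Orbifolding enlarges the set of fluxes which give three generations.
The zero-modes on magnetized $T^2/\Z_N$ are known for all fluxes and Scherk-Schwarz (SS) phases
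\cite{Abe:2008fi,Abe:2013bca,Sakamoto:2020pev}.
The three generation models on these orbifolds were classified in
Refs.~\cite{Abe:2008sx,Abe:2015yva}, and their textures were recently surveyed in
Ref.~\cite{Kobayashi:2026}.

The permutation of two tori \cite{Kikuchi:2020nxn} gives flavor structures which do not
come from a single torus.
Hoshiya, Kikuchi, Kobayashi, Ogawa and Uchida \cite{Hoshiya:2020hki} classified the three
generation models with non-vanishing Yukawa couplings on the permutation orbifold and on its
$\Z_2$ twisted version.
They assumed factorizable fluxes and vanishing SS phases, and their models on these two
orbifolds are built from ten sets of three generation modes.
Modular invariant SS phases were added in Ref.~\cite{Kikuchi:2021ogn}.

Oblique, i.e.\ non-factorizable, fluxes have also been studied
\cite{Antoniadis:2009bg,Abe:2013bba}.
Three generation models on $T^4$ and $T^4/\Z_2$ were classified in Ref.~\cite{Kikuchi:2022lfv}.
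Zero-modes on cyclic orbifolds $T^4/\Z_N$ were counted in
Refs.~\cite{Kikuchi:2022psj,Aoki:2024,Jeric:2025}.
The cyclic groups treated there include the permutation itself
\cite{Kikuchi:2022psj,Aoki:2024} and, with vanishing Wilson lines, its product with a
$\Z_3$ twist \cite{Kikuchi:2022psj}.
Yukawa couplings of modes with mixed chiralities on tori were computed in
Refs.~\cite{Antoniadis:2009bg,Jeric:2025}.

Our purpose is to remove the three restrictions of Ref.~\cite{Hoshiya:2020hki}, namely those on
the twists, the fluxes and the phases.
We find all three generation modes on all sixteen permutation orbifolds.
On thirteen of them we classify all models with non-vanishing Yukawa couplings.
With oblique flux the usual selection rules are not sufficient for this, since there are models
which satisfy them and contain Higgs modes, but whose couplings vanish identically.
On the two orbifolds of Ref.~\cite{Hoshiya:2020hki} we also obtain the generic rank of the
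Yukawa matrix for every non-degenerate Higgs flux.
As in that work, we stay within field theory and do not impose tadpole conditions.

The plan of the paper is the following.
Section \ref{Setup} fixes the orbifolds and the boundary conditions, and section \ref{Modes}
counts the zero-modes.
Section \ref{Three} lists the three generation modes.
In section \ref{Yukawa} we classify the Yukawa couplings and give examples.
Section \ref{Conclusion} is the conclusion.
Two longer proofs are given in the appendices.

\section{Gauge theory on magnetized $T^2\times T^2$}
\label{Setup}

\subsection{Permutation orbifolds}

Both tori are $\mathbb{C}/\Lambda$ with $\Lambda=\Z+\tau\Z$.
We consider any group $G$ generated by the permutation $\sigma$ and a set of twists,
\begin{align}
 \sigma:(z_1,z_2)\to(z_2,z_1),\qquad
 (z_1,z_2)\to(\omega^kz_1,\omega^lz_2),\qquad \omega=e^{2\pi i/N}.
\end{align}
The twists in $G$ form a $\sigma$-invariant subgroup of $\Z_6^2$ or $\Z_4^2$.
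A subgroup of $\Z_6^2$ is the product of its part in $\Z_2^2$ (trivial, diagonal or full) and its
part in $\Z_3^2$ (trivial, diagonal, anti-diagonal or full).
This gives twelve groups.
If there is a twist of order four, the subgroup meets $\Z_4\times 1$ in $\Z_4$, in $\Z_2$, or
trivially, and in the last case it is diagonal or anti-diagonal.
Thus there are sixteen orbifolds:
\begin{align}
 \begin{array}{lll}
 P_N: & k=l, & N=1,2,3,4,6,\\
 G_{N,r}: & k+l\equiv0\ ({\rm mod}\ r), & N=2,3,4,6,\quad r|N,\quad (N,r)\neq(2,2),\\
 G_*: & k\equiv l\ ({\rm mod}\ 3), & N=6 .
 \end{array}
\end{align}
The five groups $P_N=\Z_N\times\Z_2^{\rm(per)}$ are Abelian and the other eleven are not.
The modulus $\tau$ is free only for $P_1$, $P_2$ and $G_{2,1}$.
The orbifolds of Ref.~\cite{Hoshiya:2020hki} are $P_1$ and $G_{2,1}$, because the twisted
modes used there have a definite parity on each torus separately.

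\subsection{Fluxes, boundary conditions and models}

We write $z_1=x+y$ and $z_2=x-y$, so that $\sigma$ is $y\to-y$.
The invariant metric has independent scales for $x$ and $y$.
The most general $\sigma$-invariant constant flux is
\begin{align}
 F=\frac{i\pi}{{\rm Im}\tau}\sum_{i,j}{\bf M}_{ij}\,dz_i\wedge d\bar z_j
  =\frac{i\pi}{{\rm Im}\tau}\left(2p\,dx\wedge d\bar x+2q\,dy\wedge d\bar y\right),\qquad
 {\bf M}=\begin{pmatrix}M&m\\m&M\end{pmatrix},
\end{align}
where $p=M+m$ and $q=M-m$.
Dirac quantization requires $M,m\in\Z$, so $p\equiv q$ (mod 2).
A twist with $k\neq l$ forbids the oblique flux $m$, which therefore exists only on $P_N$.

With $\langle\lambda,z\rangle={\rm Im}(\lambda^\dagger{\bf M}z)/{\rm Im}\tau$, the boundary
conditions of a bi-fundamental field are
\begin{align}
 \psi(z+\lambda)=\alpha(\lambda)e^{i\pi\langle\lambda,z\rangle}\psi(z),\qquad
 \psi(gz)=\chi(g)\psi(z),\qquad \lambda\in\Lambda^2,\ g\in G. \label{BC}
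\end{align}
Here $\chi$ is a character of $G$, and the SS phases obey
\begin{align}
 \alpha(\lambda+\lambda')=(-1)^{\langle\lambda,\lambda'\rangle}\alpha(\lambda)\alpha(\lambda'),
 \qquad \alpha(g\lambda)=\alpha(\lambda). \label{alpha}
\end{align}
Wilson lines are equivalent to SS phases \cite{Abe:2013bca}.
We call the data $({\bf M},\alpha,\chi)$ a \emph{sector}.
Its zero-modes satisfy $D_{\bar x}\psi=0$ if $p\geq0$ and $D_x\psi=0$ if $p\leq0$, and similarly
for $y$ and $q$.
They multiply a constant spinor, whose phase under $G$ is absorbed in $\chi$.
We denote their number by $n$.

A \emph{three generation model} is a pair of sectors $L,R$ with $n=3$ and $pq\neq0$.
(For $pq=0$ the modes depend on only one of $z_1\pm z_2$, and they are modes on a single
$T^2/\Z_N$.)
Gauge invariance and $G$ invariance fix the Higgs sector,
\begin{align}
 {\bf M}_H=-{\bf M}_L-{\bf M}_R,\qquad \alpha_H=(\alpha_L\alpha_R)^*,\qquad
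 \chi_H=(\chi_L\chi_R)^*, \label{Higgs}
\end{align}
whose flux may be degenerate.
The Yukawa couplings are
\begin{align}
 Y^{IJK}=\int d^2z_1d^2z_2\,\psi_L^I\,\psi_R^J\,\psi_H^K. \label{Overlap}
\end{align}
The \emph{rank} of a model is that of the $3\times3$ matrix $Y^{IJK}h_K$ for a generic Higgs
direction $h$.

\section{Magnetized orbifold models}
\label{Modes}

\subsection{Magnetized $T^2/\Z_N$ twisted orbifold models}

We first collect some known facts on one torus.
For flux $M>0$, let $d_c$ be the number of zero-modes with $\Z_N$ eigenvalue $\omega^c$.
There are $4,3,2,1$ allowed SS phases for $N=2,3,4,6$, respectively.
Table \ref{T2} gives $d_c$ for $M\leq N$, and $M\to M+N$ adds one to every entry
\cite{Abe:2013bca,Sakamoto:2020pev}.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc}
 $M$ & 1&2&3&4&5&6\\ \hline
 $N=2$ & 10 ($\times4$) & 20, 11 ($\times3$) &&&&\\
 $N=3$ & 100 ($\times3$) & 110 ($\times3$) & 210, 111 ($\times2$) &&&\\
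 $N=4$ & 1000 ($\times2$) & 1100, 1010 & 1110 ($\times2$) & 2011, 1111 &&\\
 $N=6$ & 100000 & 101000 & 101100 & 101110 & 101111 & 201111
\end{tabular}
\caption{The strings $d_0d_1\cdots d_{N-1}$ on $T^2/\Z_N$, one for each SS phase, up to
$c\to\pm c+{\rm const}$.}
\label{T2}
\end{table}

Let $\xi_0,\xi_1$ be the two zero-modes with flux 2 and $\alpha=1$.
They are even and have no common zero, and $\xi_0/\xi_1$ is a coordinate on the sphere
$T^2/\Z_2$ \cite{Mumford}.
Let $\vartheta(z)$ be the odd zero-mode with flux 1.
It has $\alpha=\pm1$ and satisfies $\vartheta(\omega z)=\omega\vartheta(z)$.
The modes with flux $2q\geq0$, $\alpha=1$ and parity $(-1)^\epsilon$, $\epsilon=0,1$, are
\begin{align}
 \vartheta(2z)^\epsilon F(\xi_0,\xi_1),\qquad F\in S_b,\qquad b=q-2\epsilon, \label{poly}
\end{align}
where $S_b$ is the space of homogeneous polynomials of degree $b$, and $S_b=0$ for $b<0$.
Indeed, these functions are independent and their number agrees with Table \ref{T2}.
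In particular $\vartheta(2z)^2=f(\xi_0,\xi_1)$ for a quartic polynomial $f$.

The maps $z\to\omega z+\lambda/2$ with $\lambda\in\Lambda$ act on $(\xi_0,\xi_1)$ by $SU(2)$
matrices, up to a common factor.
Hence they rotate the sphere, and $S_b$ has spin $b/2$.
The half-period shifts act as ${\rm diag}(1,-1)$ and as the exchange of $\xi_0$ and $\xi_1$.
Together with the twist they generate the rotation groups
\begin{align}
 K_2=\Z_2\times\Z_2,\qquad K_4=D_4,\qquad K_3=K_6=A_4,
\end{align}
of orders 4, 8 and 12.
For negative flux $S_b$ is replaced by its conjugate, which has the same spin.

\subsection{Magnetized $(T^2\times T^2)/P_N$ orbifold models}
\label{AbelianModes}

A solution of Eq.~(\ref{alpha}) exists for every flux, namely the phases of
$[\vartheta(z_1)\vartheta(z_2)]^q\vartheta(z_1+z_2)^m$.
All others differ from it by $\beta(\lambda_1+\lambda_2)$, where $\beta$ is a $\Z_N$ invariant
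character of $\Lambda$.
On $P_1$ this is a continuous Wilson line.

The lattice vectors $(\lambda,\lambda)$ and $(\lambda,-\lambda)$ shift $x$ and $y$ by $\lambda$,
respectively, while $(\lambda,0)$ shifts both by $\lambda/2$.
Thus $T^2\times T^2$ is a shifted orbifold \cite{Fujimoto:2013xha} of $T^2_x\times T^2_y$ by $K_2$.
Equation (\ref{alpha}) gives $\alpha(\lambda,-\lambda)=\alpha(\lambda,0)/\alpha(0,\lambda)=1$.
The $y$ dependence is therefore given by Eq.~(\ref{poly}) or its conjugate, with
\begin{align}
 \chi(\sigma)=(-1)^{\epsilon_y},\qquad b=|q|-2\epsilon_y .
\end{align}
There are no modes for $b<0$.
For $p\neq0$ the $x$ dependence lies in the space $X$ of the $2|p|$ modes with flux $2p$ and
phases $\alpha(\lambda,\lambda)$.

\paragraph{$N=1$.}
The zero-modes are the $K_2$ invariants of $X\otimes S_b$.
The three half-period shifts are traceless on $X$, and so
\begin{align}
 n=\tfrac12|p|(b+1)\equiv D. \label{nP1}
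\end{align}
This is the known count on the symmetric square of a torus \cite{Catanese}; see also
Refs.~\cite{Kikuchi:2022psj,Aoki:2024}.

\paragraph{$N=3$.}
We need the trace $T$ of the twist on these $D$ modes.
It is the average of the traces on $X\otimes S_b$ of the four products of the twist with elements
of $K_2$.
These four elements are conjugate in $A_4$.
The twist has eigenvalues $1,\omega^2$ on $(\xi_0,\xi_1)$, so for $p,q>0$
\begin{align}
 n=\tfrac13\left[D+2\,{\rm Re}\left(\chi(\omega)^*T\right)\right],\qquad
 T=\Big(\sum_c d_c\,\omega^c\Big)\Big(\omega^{\epsilon_y}\sum_{k=0}^b\omega^{2k}\Big), \label{nP3}
\end{align}
where $d_c$ refers to $X$.
The same formula holds for $q=0$, and a negative flux conjugates the corresponding factor.
The second factor vanishes if $3|(b+1)$ and has modulus one otherwise.
The three choices of $\beta$ give the three SS phases of $X$.
By Table \ref{T2}, the first factor has modulus one if $3\nmid p$.
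If $3|p$, its modulus is $\sqrt3$ for one phase and zero for the other two.

\paragraph{$N=2,4,6$.}
Now $-\sigma:x\to-x$ belongs to $G$, and $\alpha(\lambda,\lambda)=1$ as well.
We put $\chi(-\sigma)=(-1)^{\epsilon_x}$ and $a=|p|-2\epsilon_x$.
Modulo the lattice shifts and the reflections of $x$ and $y$, the space group is $K_N$, and it
rotates the two spheres in the same way.
Since $a\equiv b$ (mod 2), $S_a\otimes S_b$ is a representation of $SO(3)$.
The action of $K_N$ defined by Eq.~(\ref{BC}) differs from this one by phases, which must form a
character.
Hence the zero-modes are the vectors of $S_a\otimes S_b$ which transform by a character $\kappa$
of $K_N$.

Two sectors with the same flux and the same $\epsilon_{x,y}$ differ by an arbitrary character
of $K_N$.
The sectors are therefore in one-to-one correspondence with the labels
$(p,q,\epsilon_x,\epsilon_y,\kappa)$.
For $a,b\geq0$, addition of the two spins gives
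\begin{align}
 n=\sum_{j=|a-b|/2}^{(a+b)/2}\mu_\kappa(j),\qquad
 \mu_\kappa(j)=\frac1{2N}\sum_{g\in K_N}\kappa(g)^*\,
 \frac{\sin[(2j+1)\theta_g/2]}{\sin(\theta_g/2)}, \label{nPeven}
\end{align}
where $\theta_g$ is the rotation angle.
These are the branching numbers of crystal field theory \cite{Bethe}.
The terms with $g\neq1$ have period $N$ in $j$, so that $\mu_\kappa(j+N)=\mu_\kappa(j)+1$.
The initial values are shown in Table \ref{TabEven}.

For $p=0$ on $P_1$ or $P_3$, the modes are constant in $x$ and require
$\alpha(\lambda,\lambda)=1$.
They are then counted as modes on $P_2$ or $P_6$ with $a=\epsilon_x=0$.

\subsection{Magnetized non-Abelian orbifold models}

Here $m=0$, and $\alpha$ is the same $\Z_N$ invariant phase on both tori.
For $M=0$ there is one mode if $\alpha=\chi=1$ and none otherwise, so let $M>0$.
The values of $\chi$ on the twists select a set ${\cal C}$ of pairs of eigenvalues
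$(\omega^c,\omega^{c'})$ on the two tori.
Since $\chi$ is a character of $G$, this set is symmetric.
The possibilities are
\begin{align}
 \begin{array}{lll}
 G_{N,r},\ \mbox{type I}: & {\cal C}=\{(c,c)\}, & c\in c_0+(N/r)\Z_N,\\
 G_{N,r},\ \mbox{type II ($r$ even)}: & {\cal C}=\{(c,c+N/2)\}, & c\in c_0+(N/r)\Z_N,\\
 G_*: & \multicolumn{2}{l}{{\cal C}=\{(c_0,c_0),(c_0+2,c_0+4),(c_0+4,c_0+2)\}.}
 \end{array}
\end{align}
Projecting on $\eta=\chi(\sigma)=\pm1$, we obtain
\begin{align}
 n=\frac12\sum_{(c,c')\in{\cal C}}d_cd_{c'}+\frac\eta2\sum_{(c,c)\in{\cal C}}d_c . \label{nNA}
\end{align}

\section{Three generation modes on magnetized permutation orbifolds}
\label{Three}

In this section we solve $n=3$.
We take $p,q>0$.
The lists for the other allowed signs are the same in terms of $|p|$ and $|q|$.
Sectors related by translations or modular transformations are not identified.

\subsection{Abelian orbifolds}

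On $P_1$, Eq.~(\ref{nP1}) gives
\begin{align}
 (p,b)=(6,0),\ (3,1),\ (2,2),\ (1,5). \label{P1types}
\end{align}
Both values of $\epsilon_y$ are allowed, except that $b=0$ needs $\epsilon_y=1$ to have $q\neq0$.
We obtain seven families, each with a free Wilson line:
\begin{align}
 (M,m)=\begin{cases}
 (2,1),\ (2,0),\ (3,-2) & \mbox{for even modes},\\
 (4,2),\ (3,0),\ (3,-1),\ (4,-3) & \mbox{for odd modes}.
 \end{cases} \label{P1list}
\end{align}
The two with $m=0$ contain the solutions of Ref.~\cite{Hoshiya:2020hki}.

On $P_3$, the numbers $n_0,n_1,n_2$ of modes with the three eigenvalues satisfy
$\sum n_i=D$ and $\sum_{i<j}(n_i-n_j)^2=2|T|^2$.
If $|T|\leq1$ they differ by at most one.
Then $D=7,8,9,10,11$ gives $1,2,3,2,1$ eigenvalues with three modes, respectively.
If $|T|=\sqrt3$ they are three consecutive integers, and $D=6,9,12$ gives one such eigenvalue.
The latter happens for one SS phase when $3|p$ and $3\nmid(b+1)$.
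Table \ref{TabP3} lists the solutions with $p\equiv b$ (mod 2).

\begin{table}[ht]
\centering
\begin{tabular}{c|l|c}
 $D$ & $(p,b)$ & sectors\\ \hline
 6 & $(12,0)^*,\ (3,3)^*$ & 3\\
 7 & $(14,0),\ (7,1),\ (2,6),\ (1,13)$ & 21\\
 8 & $(16,0),\ (1,15)$ & 18\\
 9 & $(18,0)^*,\ (9,1)^*,\ (6,2),\ (3,5),\ (2,8),\ (1,17)$ & 93\\
 10 & $(20,0),\ (5,3),\ (4,4),\ (1,19)$ & 42\\
 11 & $(22,0),\ (11,1),\ (2,10),\ (1,21)$ & 21\\
 12 & $(24,0)^*,\ (3,7)^*$ & 3
\end{tabular}
\caption{The 201 three generation sectors on $P_3$.
An asterisk means that $|T|=\sqrt3$ for one SS phase.
The last column counts the choices of $(p,b)$, $\epsilon_y$, SS phase and eigenvalue.}
\label{TabP3}
\end{table}

On $P_2$, $P_4$ and $P_6$, we need the intervals $[j_1,j_2]$ on which $\mu_\kappa$ sums to three.
Then $\{a,b\}=\{j_2+j_1,j_2-j_1\}$.
The intervals are read off from the initial values and $\mu_\kappa(j+N)=\mu_\kappa(j)+1$, and
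they are shown in Table \ref{TabEven}.
An interval with $0<j_1<j_2$ gives eight sectors, from the two orderings of $a,b$ and the four
parities.
An interval with $j_1=0$ has $a=b$ and gives four.
A single value $j_1=j_2$ also gives four, since the direction of degree zero must be odd.

\begin{table}[ht]
\centering
\small
\begin{tabular}{c|l|l|l|c}
 & $\mu_\kappa(0)\cdots\mu_\kappa(N-1)$ & $[j_1,j_2]$ with $j_1<j_2$ & $j_1=j_2$ & sectors\\ \hline
 $P_2$ & 10 & $[0,2],[1,3],[2,3]$ & $4,7$ & 28\\
       & 01 ($\times3$) & $[2,3]$ & $5,6$ & $3\times16$\\ \hline
 $P_4$ & 1010 & $[1,4],[2,4],[3,5],[4,5],[5,6],[6,7]$ & $8,10,13,15$ & 64\\
       & 0101 & $[0,4],[1,4],[4,5],[5,6],[6,7]$ & $9,11,12,14$ & 52\\
       & 0011 ($\times2$) & $[0,4],[1,4],[2,4],[3,5],[5,6]$ & $10,11,12,13$ & $2\times52$\\ \hline
 $P_6$ & 100110 & $[0,4],[0,5],[4,6],[5,7],$ & $12,15,16,$ & 72\\
       &        & $[6,7],[8,9],[10,11]$ & $19,20,23$ & \\
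       & 001011 ($\times2$) & $[0,5],[1,5],[2,5],[3,6],[4,6],$ & $14,16,17,$ & $2\times92$\\
       &        & $[5,7],[7,8],[8,9],[9,10]$ & $18,19,21$ &
\end{tabular}
\caption{The 76, 220 and 256 three generation sectors on $P_2$, $P_4$ and $P_6$.
The first row of each block has trivial $\kappa$, and $(\times k)$ means that $k$ characters
share the row.}
\label{TabEven}
\end{table}

\subsection{Non-Abelian orbifolds}

We insert Table \ref{T2} into Eq.~(\ref{nNA}), which is non-decreasing in each $d_c$.

On $G_{N,1}$ we have $n=d_{c_0}(d_{c_0}+\eta)/2$.
Thus $d_{c_0}=2$ for $\eta=1$ and $d_{c_0}=3$ for $\eta=-1$.
Each digit in Table \ref{T2} reaches each of these values exactly once under $M\to M+N$.
The number of sectors is $2N^2$ times the number of SS phases.

On $G_{4,2}$ and $G_{6,2}$, the two relevant numbers $d_c$ and $d_{c+N/2}$ differ by at most one.
Then $n$ has the form $k^2$ or $k(k+1)$, and it is never three.

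On $G_{N,N}$ with $N=3,4,6$, all the $d_c$ contribute.
For type I and $\eta=1$, the non-zero entries must be three 1's or a single 2.
For $\eta=-1$, the entries above 1 must be three 2's or a single 3.
In both cases only the first alternative occurs.
Type II gives $n=\sum_{c<N/2}d_cd_{c+N/2}$, which is three only for the strings 2111 and 201111.

On $G_{6,3}$ and $G_*$, the numbers $d_{c_0},d_{c_0+2},d_{c_0+4}$ differ by at most one.
Let $e$ be their sum.
For $G_{6,3}$ they must be $(1,1,1)$ if $\eta=1$ and $(2,2,2)$ if $\eta=-1$.
For $G_*$ we have $n=d_{c_0}(d_{c_0}+\eta)/2+d_{c_0+2}d_{c_0+4}$.
With $\eta=1$ this is $2$ for $e=3$, $3$ or $4$ for $e=4$, and $5$ for $e=5$.
With $\eta=-1$ it takes the same values for $e=4,5,6$.

\begin{table}[ht]
\centering
\small
\begin{tabular}{c|l|l|l|c}
 & $\eta=1$ & $\eta=-1$ & type II & sectors\\ \hline
 $G_{N,1}$ & $d_{c_0}=2$ & $d_{c_0}=3$ & & $32,54,64,72$\\
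 $G_{4,2},\,G_{6,2}$ & none & none & none & 0\\
 $G_{3,3}$ & $M=3$, $d=111$ & $M=6$, $d=222$ & & 4\\
 $G_{4,4}$ & $M=3$ & $M=7$ & $M=5$ & 8\\
 $G_{6,6}$ & $M=3$ & $M=9$ & $M=6$ & 4\\
 $G_{6,3}$ & $e=3$ ($M=4,5,7,8$) & $e=6$ ($M=10,11,13,14$) & & 8\\
 $G_*$ & $e=4$, $d_{c_0}=1$ & $e=5$, $d_{c_0}=2$ & & 16\\
       & ($M=6,7,9,10$) & ($M=8,9,11,12$) & &
\end{tabular}
\caption{The 262 three generation sectors on the non-Abelian orbifolds.
The first row is for $N=2,3,4,6$.
Type II occurs with both signs of $\eta$.}
\label{TabNA}
\end{table}

The results are collected in Table \ref{TabNA}.
Eight of the 32 sectors on $G_{2,1}$ are those of Ref.~\cite{Hoshiya:2020hki}.
Altogether we have the seven families (\ref{P1list}) and
\begin{align}
 76+201+220+256+262=1015
\end{align}
isolated three generation sectors.

\section{Yukawa couplings in three generation models}
\label{Yukawa}

Since $p_L+p_R+p_H=0$, one of the three $|p|$ is the sum of the other two.
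We call such a sector \emph{dominant} in $x$, and similarly for $q$ and $y$.
A model is \emph{aligned} if some sector is dominant in both directions, and \emph{crossed}
otherwise.
All models with $m=0$ are aligned.
These include the models of Ref.~\cite{Hoshiya:2020hki} and all models on the non-Abelian
orbifolds.
More generally, a model is aligned whenever its three fluxes are definite or zero.

\subsection{Aligned models}
\label{Aligned}

After replacing $x$ or $y$ by its conjugate if necessary, the modes of the two non-dominant
sectors are holomorphic functions times a Gaussian factor common to each sector.
The product of two such modes is the conjugate of a mode of the dominant sector.
Thus Eq.~(\ref{Overlap}) is just multiplication of holomorphic functions.
The two arguments below are versions of a classical lemma of Hopf; see Ref.~\cite{ACGH}.

Suppose that $H$ is dominant.
The value of the product $\psi_L\psi_R$ at any point is a linear functional, so it defines a Higgs
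direction.
For three generic points $z_{(k)}$, both $\psi_L^I(z_{(k)})$ and $\psi_R^J(z_{(k)})$ are
invertible matrices.
Hence $\sum_k\psi_L^I(z_{(k)})\psi_R^J(z_{(k)})$ is a Yukawa matrix of rank three.
Moreover, order the Taylor monomials at a point lexicographically.
Each of $L$ and $R$ has three distinct leading exponents, and their sums take at least five values.
So the products span at least five dimensions.

Suppose next that $R$ is dominant; the case of $L$ is the same.
Multiplication by a non-zero $\psi_H$ is injective, and so it is an isomorphism from the three
modes of $L$ to the three conjugate modes of $R$.
For two Higgs modes, multiplication by $\psi_H'/\psi_H$ then preserves the modes of $L$.
It has an eigenvector, and therefore $\psi_H'/\psi_H$ is constant.

We have found the following classification, valid on all sixteen orbifolds and for every allowed
$\tau$.
\begin{itemize}
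\item Every pair of three generation sectors with $p_Lp_R>0$ and $q_Lq_R>0$ gives a model of
rank three.
At least five Higgs modes couple.
\item Every other aligned pair has $n_H\leq1$.
Its coupling is non-zero exactly when the formulas of section \ref{Modes} give $n_H=1$, and the
rank is then three.
\end{itemize}

On $G_{N,1}$ the couplings of the first kind have a single normal form.
The modes on $T^2/\Z_N$ with a given eigenvalue are the sections of a line bundle on the sphere.
They are thus a common factor times the polynomials of degree less than $d_c$ in a coordinate
$\rho$.
Symmetrization for $d_c=2$ and anti-symmetrization for $d_c=3$ both give a common factor times
\begin{align}
 1,\qquad \rho(z_1)+\rho(z_2),\qquad \rho(z_1)\rho(z_2).
\end{align}
The six products of these functions are independent.
In these (non-orthonormal) bases the Yukawa matrix is an arbitrary symmetric matrix.
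Hence exactly six combinations of Higgs modes couple, although $n_H$ is as large as 45 in
Ref.~\cite{Hoshiya:2020hki}.

\subsection{Crossed models}
\label{Crossed}

Crossed models exist only on $P_N$.
We rename the three sectors $A,B,C$, so that $A$ is dominant in $x$ and $B$ is dominant in $y$.
Conjugating coordinates if necessary, we take $p_A<0$ and $q_B<0$, with the other four fluxes
non-negative.
We assume $n_H>0$.

By Eq.~(\ref{poly}), the $y$ dependence of $\psi_A\psi_C$ is
$\vartheta(2y)^{\epsilon_{y,B}}f^\delta F_AF_C$.
Here $\delta=1$ if both $A$ and $C$ are odd under $\sigma$, and $\delta=0$ otherwise.
The overlap with $\psi_B$ is a linear functional $\ell$ on $S_{b_B}$, and only the functional
$F\mapsto\ell(f^\delta F)$ on $S_{b_A+b_C}$ enters the coupling.
Multiplication by $f$ is injective.
On $P_1$ and $P_2$, the function $f=\vartheta(z_1-z_2)^2$ has $\alpha=\chi=1$.
Hence this restriction of $\ell$ maps the modes of $B$ onto those of the \emph{reduced sector},
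which has the same $\alpha$ and $\chi$, and $|q|$ lowered by $4\delta$.
On $P_2$ the sector $A$ is reduced in the same way in the $x$ direction.
Reduction does not change the rank, and afterwards $b_B=b_A+b_C$.

We now write $\xi_0^k\xi_1^{b-k}$ as $t^{2k-b}$, and a functional $\ell$ as $\sum_j\ell(t^j)t^{-j}$.
Both $S_b$ and its dual become the span of $t^{-b},t^{-b+2},\dots,t^b$.
The half-period shifts act on both as $t\to it$ and $t\to1/t$, up to phases.
The $y$ integral becomes the constant term $\CT$ of the product of three Laurent polynomials.

On $P_2$ we do the same for $x$, with a variable $s$.
The modes of a sector are then
\begin{align}
 e_\bu=s^it^j+\nu s^{-i}t^{-j},\qquad \bu=(i,j),\qquad i+j\equiv\gamma\ ({\rm mod}\ 4),
 \label{Laurent}
\end{align}
where $\bu$ lies in the box $i\in\{-a,-a+2,\dots,a\}$, $j\in\{-b,-b+2,\dots,b\}$.
The labels $\gamma=0,2$ and $\nu=\pm1$ replace $\kappa$.
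The invariance of the integrand in Eq.~(\ref{Overlap}) means that the three $\gamma$ sum to zero
modulo 4 and the three $\nu$ multiply to one.
Writing the Higgs direction as $\sum h_{(i,j)}s^it^j$, the reduced Yukawa matrix is
\begin{align}
 Y_{\bu\bv}=\CT(e_\bu e_\bv h)=2\nu_H\left(h_{\bu+\bv}+\nu_R\,h_{\bu-\bv}\right), \label{Normal}
\end{align}
where $h$ vanishes outside its box.
This resembles the selection rule on $T^2/\Z_2$ \cite{Kobayashi:2026}, but it gives the
couplings themselves, in non-orthonormal bases.
In particular the rank does not depend on $\tau$.

In Appendices \ref{AppP2} and \ref{AppP1} we prove the following classification of crossed models
with $n_H>0$, for every $\tau$.
\begin{itemize}
\item On $P_2$ the coupling is non-zero if and only if the reduced sectors have zero-modes.
\item The same holds on $P_1$, with one exception.
For $p_L=p_R=\pm1$ and $q_Lq_R<0$, the coupling vanishes at exactly one value of the relative
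Wilson line.
\item On $P_1$ with $p_H\neq0$, the rank for generic Wilson lines is three if no matter sector is
reduced, and one otherwise.
\end{itemize}

These conditions are easy to apply.
On $P_1$ with $p_H\neq0$, Eq.~(\ref{nP1}) shows that $n_H>0$ unless $H$ is odd with $|q_H|\leq1$,
and that the reduced sectors then have zero-modes.
A matter sector is reduced only if it is the even one with $(|p|,|q|)=(1,5)$, the other is odd
with $(|p|,|q|)=(6,2)$ or $(3,3)$, and $q_Lq_R<0$.

On $P_2$ the reduction can remove the coupling altogether.
Take $L$ even under $\sigma$ with $(p,q)=(2,-4)$ and $R$ odd with $(p,q)=(8,2)$, both with
$\epsilon_x=0$ and trivial $\kappa$.
Both have three generations, and $H$, with $(a,b)=(10,0)$, has zero-modes.
However, $L$ has $\gamma=0$ and $\nu=-1$, and its reduced box $(a,b)=(2,0)$ contains no mode.
All couplings vanish, although the selection rules (\ref{Higgs}) are satisfied.

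\subsection{Supersymmetric realization}
\label{SUSY}

We now add a third torus with flux $M_3$, and consider ten-dimensional super Yang-Mills theory.
On the covering space $T^2_x\times T^2_y\times T^2_3$ the fluxes $(2p,2q,M_3)$ are factorizable,
so we can use the results of Ref.~\cite{Abe:2012ya}.
In our sign convention, the chiral superfield $\Phi_i$ has zero-modes only in sectors whose flux is
non-positive on the $i$-th torus and non-negative on the other two.
The only cubic term of the tree-level superpotential is of the form $\Phi_x\Phi_y\Phi_3$.
Supersymmetry is unbroken if every sector satisfies
\begin{align}
 \frac{2p}{{\cal A}_x}+\frac{2q}{{\cal A}_y}+\frac{M_3}{{\cal A}_3}=0, \label{Dterm}
\end{align}
where ${\cal A}_i$ are the areas.

Let $p_Hq_H\neq0$, so that the dominant sectors are unique.
A sector coming from $\Phi_x$ is dominant in $x$, and one coming from $\Phi_y$ is dominant in $y$.
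A coupling in this superpotential therefore belongs to a crossed model.
In particular, oblique flux is necessary.

Conversely, take a crossed model on $P_1$ or $P_2$ with $p_Hq_H\neq0$.
Let $\sigma$, and $-\sigma$ on $P_2$, also reflect $z_3$, so that $G\subset SU(3)$.
If $C=H$, we choose $M_3=(1,1,-2)$ for $(L,R,H)$.
Otherwise we choose $M_3=-1$ for $C$, $M_3=1$ with the conjugate phases for the other matter sector,
and $M_3=0$ for $H$.
Each matter sector has one mode on $T^2_3$, whose parity is absorbed in $\chi$, and the overlap on
$T^2_3$ is non-zero.

The $3\times3$ matrix of fluxes, with rows $A,B,C$, has columns which sum to zero.
Its off-diagonal entries are non-negative, and at most one of them vanishes, so it is irreducible.
By the Perron-Frobenius theorem it has a positive null vector, which solves Eq.~(\ref{Dterm}).
Thus every such crossed model is realized in a supersymmetric vacuum.

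\subsection{Illustrating examples}
\label{Example}

Table \ref{TabEx} shows a crossed model on $P_1$.
Equation (\ref{Dterm}) holds for ${\cal A}_x^{-1}:{\cal A}_y^{-1}:{\cal A}_3^{-1}=3:5:8$.
We give $L$ and $R$ different SS phases on $T^2_3$.
The Higgs sector then has one even and one odd mode on $T^2_3$, and only the one which couples
survives the projection.
The three sectors therefore contain exactly $3+3+1$ chiral multiplets in the full six-dimensional
compactification.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccc|c}
 & $(M,m)$ & $(p,q)$ & $M_3$ & superfield & zero-modes\\ \hline
 $L$ & $(-1,-2)$ & $(-3,1)$ & $1$ & $\Phi_x$ & 3\\
 $R$ & $(0,2)$ & $(2,-2)$ & $1$ & $\Phi_y$ & 3\\
 $H$ & $(1,0)$ & $(1,1)$ & $-2$ & $\Phi_3$ & 1
\end{tabular}
\caption{A supersymmetric model on $P_1$.
All wavefunctions on $T^2\times T^2$ are even under $\sigma$.}
\label{TabEx}
\end{table}

The Yukawa matrix is the second map in Eq.~(\ref{chain}) below.
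It has rank three, except at four values of the Wilson line of $L$, where the rank is two.
Near these values one mass is arbitrarily small compared with the other two.
In contrast, the models on $P_1$ with one Higgs mode in Ref.~\cite{Hoshiya:2020hki} have three
equal masses.

On $P_2$, take $(p,q)=(-2,2)$, $(1,-5)$, $(1,3)$ and $\gamma=0,2,2$ for $L,R,H$, with all
$\epsilon=0$ and $\nu=1$.
There are two Higgs modes on $T^2\times T^2$, a number which cannot occur in an aligned model.
We put $h_1=h_{(1,1)}$ and $h_2=h_{(1,-3)}$.
With rows $\bu=(2,2),(2,-2),(0,0)$ and columns $\bv=(1,5),(1,1),(1,-3)$, Eq.~(\ref{Normal}) gives
\begin{align}
 Y=2\begin{pmatrix}h_2&h_1&0\\0&h_2&h_1\\0&2h_1&2h_2\end{pmatrix},\qquad
 \det Y=16\,h_2(h_2^2-h_1^2).
\end{align}

\section{Conclusion}
\label{Conclusion}

We have classified the three generation modes on the sixteen permutation orbifolds of
$T^2\times T^2$, for all non-degenerate constant Abelian fluxes and all SS phases.
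They are listed in Eq.~(\ref{P1list}) and Tables \ref{TabP3}--\ref{TabNA}.
The models with non-vanishing Yukawa couplings have been classified completely on the eleven
non-Abelian orbifolds and on $P_1$ and $P_2$.
The crossed models require oblique flux and have no counterpart in Ref.~\cite{Hoshiya:2020hki}.
On $P_1$ and $P_2$, and for non-degenerate Higgs flux, they are exactly the models whose couplings
can come from the tree-level superpotential.

On $P_3$, $P_4$ and $P_6$ we have classified only the aligned models.
The modes there are special modes on $P_1$ or $P_2$, so each crossed coupling can be evaluated as in
section \ref{Crossed}, but we have not found a closed criterion for its vanishing.
We have also not fitted masses and mixing angles.
The model of Table \ref{TabEx}, with different Wilson lines for the up and down sectors, would be a
natural starting point for such a study.

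\appendix

\section{Crossed models on $P_2$}
\label{AppP2}

If a reduced sector has no zero-mode, the coupling vanishes.
We prove the converse.
Call a point $\bu$ of a box \emph{allowed} if it satisfies the congruence in Eq.~(\ref{Laurent})
and $e_\bu\neq0$.
The last condition excludes only the origin, and only when $\nu=-1$.
By assumption each reduced sector has an allowed point.

It suffices to find allowed points with $\bu_A+\bu_B+\bu_C=0$.
Indeed, reversing all three signs gives an equal contribution to the constant term.
Any other choice of signs contributes only if one point is the origin, and then with the same sign.
So there is no cancellation.

The degrees of the reduced sectors $A,B,C$ have the form $(a+a',b')$, $(a',b+b')$ and $(a,b)$.
For $(i,j)$ in the box $(a,b)$ and $(k,l)$ in the box $(a',b')$, the points
\begin{align}
 \bu_A=(-i-k,l),\qquad \bu_B=(k,-j-l),\qquad \bu_C=(i,j)
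\end{align}
lie in their boxes and sum to zero.
Any two of the three congruences imply the third.
Up to the exchange of $x$ and $y$ there are four cases.

\begin{enumerate}
\item $a=0$.
The product of a mode of $A$ and a mode of $C$ is a non-zero Laurent polynomial in the box of $B$,
with the labels $\gamma_B,\nu_B$.
It pairs non-trivially with some mode of $B$.
In the remaining cases $a,b\geq1$.

\item $a'=b'=0$.
Choose allowed points $\bu_A$ and $\bu_B$.
Then $\bu_C$ is the origin only if both are, and in that case $\nu_C=\nu_A\nu_B=1$.

\item $a',b'\geq1$.
Choose an allowed $\bu_C$.
The remaining congruence selects one color of a checkerboard of points $(k,l)$.
If $a'=b'=1$, then $k,l\neq0$ and any point of that color works.
Otherwise that color has at least three points.
At most one gives $\bu_A=0$ and at most one gives $\bu_B=0$.

\item $a'\geq1$, $b'=0$.
Choose $i,k$ such that $\bu_A$ is allowed.
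The remaining congruence fixes $j$ modulo 4, and any solution $j\neq0$ works.
Such a solution exists unless $b=2$ and $j\equiv0$ is required.
In that case the replacement $(i,k)\to(i\pm2,k\mp2)$ changes the requirement to $j\equiv2$.
It is impossible only if $(i,k)=\pm(a,a')$, and then $j=0$ gives $\bu_B,\bu_C\neq0$.
\end{enumerate}

\section{Crossed models on $P_1$}
\label{AppP1}

\subsection{Zero-modes as sections of vector bundles}

For $p>0$ let $V(p,b)$ be the space of zero-modes, written as Laurent polynomials in $t$ with
coefficients in $X$.
It is defined by covariance under $(x,t)\to(x+1/2,it)$ and $(x,t)\to(x+\tau/2,1/t)$.
The two constant phases in these conditions are the Wilson line, so the family $V(p,b)$ is the same
for both signs of $q$ and both parities.

These modes are the holomorphic sections of a vector bundle $W(p,b)$ on the torus
$\mathbb{C}/\frac12\Lambda$, with fiber $S_b$ and degree $p(b+1)/2$.
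It is semistable, because its pull-back to $T^2_x$ is a sum of copies of one line bundle.
A change of the Wilson line tensors it with an arbitrary line bundle of degree zero.
A semistable bundle of positive degree on a torus has $H^1=0$ \cite{Atiyah}.
The values of the modes at a point are then as follows.
\begin{itemize}
\item For $p\geq3$, $W(-x_0)$ has positive degree, so the values span $S_b$ at every point $x_0$.
\item For $p=2$, $b$ is even and $S_b$ splits into eigenvectors of $K_2$.
Then $W$ is a sum of line bundles of degree one, and the values span $S_b$ at a generic point.
\item For $p=1$, the modes are
\begin{align}
 \phi_+(x)t^k+\phi_-(x)t^{-k},\qquad k\equiv1\ ({\rm mod}\ 4),\quad |k|\leq b, \label{pone}
\end{align}
where $\phi_\pm$ is a basis of $X$ with no common zero.
The values span $(b+1)/2$ dimensions at each point, and all of $S_b$ as $x$ varies.
\end{itemize}
In the last case $\varphi=\phi_+/\phi_-$ is an elliptic function of degree two with
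$\varphi(x+1/2)=-\varphi(x)$.
Changing the Wilson line shifts $x$, and the Wilson lines correspond one-to-one to the shifts
modulo $\Lambda$.
Different shifts give different functions $\varphi$, since no elliptic function has degree one.

Let $[\ \cdot\ ]_b$ denote the truncation to the powers $t^j$ with $|j|\leq b$.
After reduction, the modes of $A$ form the dual space of $V(p_B+p_C,b_A)$, and the coupling is their
pairing with $[\psi_B\psi_C]_{b_A}$.

\subsection{Non-vanishing}

Let $U_B$ and $U_C$ be the spans of the values of the modes at $x$.
The coupling vanishes if and only if, for every $x$, the subspaces $U_B$ and $U_CS_{b_A}$ of
$S_{b_B}$ are orthogonal under the non-degenerate form $\CT$.
We have $p_C>0$, since otherwise the model is aligned.

If $p_B\geq2$ or $p_C\geq2$, one of the two subspaces is all of $S_{b_B}$ at a generic point, and the
other is non-zero.
If $p_B=0$, then $U_B$ is constant and non-zero, while the spaces $U_CS_{b_A}$ span $S_{b_B}$ as $x$
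varies.
In these cases the coupling is non-zero.

If $p_B=p_C=1$, counting leading exponents gives $\dim U_CS_{b_A}\geq\dim U_C+b_A$.
Hence
\begin{align}
 \dim U_B+\dim U_CS_{b_A}\geq\frac{b_B+1}2+\frac{b_C+1}2+b_A=\dim S_{b_B}+\frac{b_A}2,
\end{align}
and the coupling is non-zero for $b_A>0$.
For $b_A=0$ the sector $A$ has one mode, so $A=H$ and both matter sectors have $(|p|,b)=(1,5)$.
This is the case $p_L=p_R=\pm1$, $q_Lq_R<0$.
Equation (\ref{pone}) gives
\begin{align}
 \CT(\psi_B^k\psi_C^{k'})=\delta_{kk'}\,(\phi_+\phi'_-+\phi_-\phi'_+), \label{exception}
\end{align}
where the primes refer to $C$.
This vanishes identically if and only if $\varphi'=-\varphi$, which happens for exactly one Wilson
line of $C$.

\subsection{Ranks}

Let $p_H\neq0$.
A reduced matter sector is $V(1,1)$, which has one mode, and the rank is then one.
From now on both matter sectors belong to the list (\ref{P1types}).

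\paragraph{The case $H=C$.}
The Yukawa matrix is the map $\psi\mapsto[h\psi]_{b_A}$ from one space of the chain
\begin{align}
 V(1,5)\longrightarrow V(2,2)\longrightarrow V(3,1)\longrightarrow V(6,0) \label{chain}
\end{align}
to a later one.
The composition of such maps is the map of the product of the $h$'s, and the intermediate Wilson
lines are at our disposal.
It is thus enough to show that each of the three steps is generically invertible.

For the first step we take $h=\phi'_+t^{-3}+\phi'_-t^3\in V(1,3)$.
The images of the modes (\ref{pone}) with $k=5,1,-3$ are
\begin{align}
 \phi_+\phi'_+t^2+\phi_-\phi'_-t^{-2},\qquad
 \phi_+\phi'_+t^{-2}+\phi_-\phi'_-t^{2},\qquad
 \phi_+\phi'_-+\phi_-\phi'_+ .
\end{align}
They are independent unless $\varphi'=\pm1/\varphi$ or $\varphi'=-\varphi$.

For the second step $h\in V(1,1)$ vanishes nowhere, by Eq.~(\ref{pone}).
For the third step a generic $h\in V(3,1)$ vanishes nowhere, since $W(3,1)$ has rank two and is
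spanned by its sections at every point of a curve.
In both cases $F\mapsto[hF]$ is the transpose of multiplication by $h$, so it is surjective on every
fiber.
The kernel of the bundle map $W\to W'$ is the line bundle $\det W\otimes(\det W')^{-1}$, of degree
zero.
It has no section unless it is trivial, and then it has one.
Since $W'$ has rank two in the second step and rank one in the third, the kernel is trivial for four
Wilson lines of $W'$ and for one, respectively.

\paragraph{The case $H=B$.}
The reduced Higgs modes form $V(p_H,b_A+b_C)$, where $b_C>b_A$ because $|p_A|>p_C$.
They contain the subspace $V(p_H,b_C-b_A)$, on which the coupling is that of the previous case.

\paragraph{The case $H=A$.}
The Yukawa matrices are the linear functionals of $[\psi_B\psi_C]_{b_A}$.
If $b_B>b_C$, we choose $h'$ such that $\psi_B\mapsto[h'\psi_B]_{b_C}$ is an invertible map of the
chain (\ref{chain}).
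The identity $\CT([h'\psi_B]_{b_C}\psi_C)=\CT(h'[\psi_B\psi_C]_{b_A})$ reduces the problem to the
case where $B$ and $C$ have the same $(p,b)$.
Then $\CT(\psi_B\psi_C)$ is a section of the line bundle ${\cal L}=W(2p,0)$ of degree $p$.
For $(6,0)$ we add its values at three generic points, as in section \ref{Aligned}.
For $(2,2)$ one generic point suffices, and for $(1,5)$ we use Eq.~(\ref{exception}).

For $(3,1)$, the value at a point $x_0$ is a matrix of rank two.
Its null vectors $\psi_B^0$ and $\psi_C^0$ are the modes which vanish at $x_0$.
If $\CT(\psi_B^0\psi_C^0)$ is non-zero at some $x_1$, adding a small multiple of the value at $x_1$
gives rank three.
Suppose instead that it vanishes identically.
The mode $\psi_B^0$ defines a non-zero map $W_C\to{\cal L}(-x_0)$ to a line bundle of degree two.
Its image has degree at least $3/2$ by semistability, so the map is surjective.
Its kernel has degree one and contains $\psi_C^0$, and hence it is ${\cal O}(x_0)$.
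It follows that $\det W_C\simeq{\cal L}$, which fails for a generic Wilson line of $B$.
This completes the proof.

\end{document}
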